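\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\D{\mathbf D}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\oN{\overline N}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{Counting non-real zeros of differential polynomials in real meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real transcendental meromorphic function and $m\ge5$. We show that the counting function of the distinct non-real zeros of $f'+f^m$ is at least $(m-4-o(1))T(r,f)$ outside a set of finite logarithmic measure. For odd $m$ the constant is $m-3$. These constants are best possible for every $m$. The result follows from a sharp form of Hayman's inequality in which only the distinct non-real zeros of $\phi'-1$ are counted.
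\end{abstract}

\section{Introduction and results}

We begin with a theorem of Bergweiler, Eremenko and Langley \cite[Theorem~4]{BEL2}. Meromorphic functions are defined in the whole plane, and $f$ is \emph{real} if $f(\bar z)=\overline{f(z)}$.

\begin{thmx}\label{A}
If $f$ is real, transcendental and meromorphic and $m\ge5$, then infinitely many zeros of $f'+f^m$ are neither real nor zeros of $f$.
\end{thmx}

This is false for $m\le4$. If $f$ has finitely many poles, it holds for all $m\ge2$ by \cite{BEL1} and \cite[Corollary~2]{BEL2}; the prototype is Sheil-Small's theorem on polynomials \cite{SS}. For rational functions the zeros can be counted \cite[Theorem~3]{BEL2}.

\begin{thmx}\label{B}
If $f$ is a real rational function of degree $d$ and $m\ge5$, then at least $(m-4)d$ distinct zeros of $f'+f^m$ are neither real nor zeros of $f$. For odd $m$ there are at least $(m-3)d$.
\end{thmx}

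The proof of Theorem~\ref{A} is indirect and gives no count. The argument with Rolle's theorem used for $f'+f^m+c$ in \cite[\S5]{BEL2} leads to the lower bound $(m-6-o(1))T(r,f)$, which is empty for $m=5,6$. We prove the exact analogue of Theorem~\ref{B}, with $T(r,f)$ in place of $d$.

We use the notation of \cite{H2}. The subscripts $R$ and $NR$ restrict a counting function or a set to real and non-real points. For a discrete set $X$, let $n(r,X)$ be the number of its points in $|z|\le r$, and let $N(r,X)$ be the integrated counting function. By $S^*(r,f)$ we mean any quantity which is
\[
O\big(T(r,f)^{5/6}(\log r)^{1/6}\big)
\]
as $r\to\infty$ outside a set of finite logarithmic measure. For transcendental $f$ this is $o(T(r,f))$.

\begin{thm}\label{T1}
Let $f$ be a real transcendental meromorphic function and $m\ge2$ an integer. Let $X$ be the set of non-real zeros of $f'+f^m$ which are neither zeros nor poles of $f$. Put $\gamma=3$ for even $m$ and $\gamma=2$ for odd $m$. Then
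\[
N(r,X)\ge(m-1)T(r,f)-\oN_{NR}(r,f)-\gamma\oN_R(r,f)-S^*(r,f).
\]
In particular,
\[
N(r,X)\ge(m-4)T(r,f)-S^*(r,f).
\]
Here $m-4$ can be replaced by $m-3$ if $m$ is odd, and by $m-1$ if $f$ has finitely many poles.
\end{thm}

The theorem also gives information for $m=3,4$. In these cases $X$ is infinite whenever $\limsup \oN_R(r,f)/T(r,f)<1$, with no condition on the non-real poles.

The next result is the quantitative form of \cite[Corollary~6 and Theorem~8]{BEL2}.

\begin{thm}\label{T2}
Let $g$ be a real transcendental meromorphic function, $n\ge2$ an integer and $c\in\R\setminus\{0\}$. Then
\[
\oN_{NR}\Big(r,\frac1{g^ng'-c}\Big)\ge(n-1)T(r,g)-\oN_R(r,g)-S^*(r,g).
\]
In particular the left side is at least $(n-2)T(r,g)-S^*(r,g)$. If $n$ is odd, the term $\oN_R(r,g)$ can be omitted.
\end{thm}

Examples in \S\ref{ex} show that the constants $m-4$, $m-3$, $m-1$, $n-2$ and $n-1$ are best possible.

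Both theorems come from an inequality for arbitrary real meromorphic functions. Hayman \cite{H1}, \cite[Theorem~3.5]{H2} proved that a transcendental meromorphic function $\phi$ satisfies
\[
T(r,\phi)\le3N(r,1/\phi)+4\oN(r,1/(\phi'-1))+S(r,\phi),
\]
and asked whether the coefficients are best possible. Using Yamanoi's solution of the Gol'dberg conjecture \cite{Y}, Fang and Wang \cite[Proposition~3]{FW} obtained a result which contains the following; see also \cite{HW}.

\begin{thmx}\label{Cc}
If $\phi$ is transcendental and meromorphic and $\varepsilon>0$, then outside a set of logarithmic density zero
\[
(1-\varepsilon)T(r,\phi)\le\oN(r,1/\phi)+N(r,1/(\phi'-1)).
\]
\end{thmx}

Theorem~\ref{Cc} counts the zeros of $\phi'-1$ with multiplicity and says nothing about their location. Put
\[
Z=\{z:\phi'(z)=1,\ \phi(z)\ne0\},
\]
and let $\mu(\zeta)$ be the multiplicity of a zero $\zeta$ of $\phi$. For real $\phi$ define the weight
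\[
\omega(\zeta)=\begin{cases}
2&\text{if $\zeta$ is real and $\mu(\zeta)$ is even,}\\
3&\text{if $\zeta$ is real, $\mu(\zeta)\ge3$ is odd and $\phi$ increases near $\zeta$,}\\
1&\text{otherwise.}
\end{cases}
\]
Let $N_\omega(r,1/\phi)$ count each zero $\zeta$ exactly $\omega(\zeta)$ times.

\begin{thm}\label{T3}
If $\phi$ is a real transcendental meromorphic function, then
\[
T(r,\phi)\le N_\omega(r,1/\phi)+N(r,Z_{NR})+S^*(r,\phi).
\]
\end{thm}

Thus the power $\phi=g^{n+1}$ can be replaced by any real function whose zeros have multiplicity at least $q\ge4$, and then $N(r,Z_{NR})\ge(1-3/q)T(r,\phi)-S^*(r,\phi)$.

Without reality, the method improves Theorem~\ref{Cc}. Multiplicities are ignored in both terms, and the error term and the exceptional set are smaller.

\begin{thm}\label{T4}
If $\phi$ is a transcendental meromorphic function, then
\[
T(r,\phi)\le\oN(r,1/\phi)+N(r,Z)+S^*(r,\phi).
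\]
\end{thm}

Following \cite{BE,BEL2}, we study the multiple fixed points of $z-\phi(z)$. The number $\mu(\zeta)-\omega(\zeta)$ is the number of Leau domains at $\zeta$ which Fatou's theorem forces to contain a non-real singular value; compare \cite[\S4]{BEL2}. That theorem does not locate the critical points, and the singular value may be an asymptotic value. We replace it by a topological inequality for a bounded domain, proved by the argument of Milnor and Wood \cite{M,W}. An argument of this kind was used for Szpiro's inequality in \cite{ABKP}. The idea of approximating a function by constants on short arcs where its derivative is small occurs in \cite{Y}, but we use no result from that paper.

\section{A result from topology}

Until the end of \S\ref{real}, $\phi$ is a transcendental meromorphic function and
\[
F(z)=z-\phi(z).
\]
The zeros of $\phi$ are the fixed points of $F$, and $Z$ consists of the zeros of $F'$ which are not fixed.

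Let $A\subset\C$ be finite and non-empty. Call $z$ \emph{regular} if $F(z)\ne\infty$, $F(z)\ne z$, and neither $z$ nor $F(z)$ belongs to $A$. The irregular points form a discrete set.

Consider a piecewise smooth path $z(s)$ of regular points, and put $w(s)=F(z(s))$. The points of $A$ and the moving point $z(s)$ are called \emph{obstacles}. We shall turn a ray issuing from $w(s)$ so that it passes obstacles only counterclockwise.

A continuous real function $b(s)$ on a closed interval is \emph{admissible} if the following holds for each $s_0$. Either the ray from $w(s_0)$ in the direction $b(s_0)$ contains no obstacle, or its first obstacle $p$ satisfies
\begin{equation}\label{adm}
(s-s_0)\big(b(s)-\arg(p(s)-w(s))\big)\ge0\quad\text{for $s$ near $s_0$}.
\end{equation}
Here the branch of the argument is the one equal to $b(s_0)$ at $s_0$.

A \emph{sweep} consists of admissible functions on finitely many consecutive intervals, with non-negative jumps between them. We write $\Delta b$ for its total increment, including the jumps. Sweeps along consecutive paths can always be joined with a jump in $[0,2\pi)$, after adding a multiple of $2\pi$ to the second.

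The following functions are admissible:
\begin{itemize}
\item[(a)] $b=\arg(a-w)$, where $a\in A$, $\Im\dfrac{w'}{w-a}<0$ and $z\notin[w,a]$;
\item[(b)] $b=\arg w$, where $\Im(w'/w)>0$ and $|w|>|z|$;
\item[(c)] a constant $b$, where $\Im(w'e^{-ib})\ge0$ and $b\not\equiv\arg\phi(z)\pmod{2\pi}$;
\item[(d)] $b=\arg\phi(z)=\arg(z-w)$, where $[w,z]\cap A=\emptyset$.
\end{itemize}
In (d) the first obstacle is $z$, and \eqref{adm} is trivial. In (a)--(c) it is never $z$. A fixed obstacle $p=w+de^{ib}$ on the ray satisfies
\[
(\arg(p-w))'=-d^{-1}\Im(w'e^{-ib}).
\]
In (a) either $p=a$, or this derivative equals $b'|w-a|/d<b'$, because $b'<0$ and $d<|w-a|$. In (b) it equals $-b'|w|/d<b'$. In (c) the function $\Im((p-w)e^{-ib})$ is non-increasing. So \eqref{adm} holds in each case. Note that (a)--(c) remain valid when $A$ is enlarged, as long as the path stays regular.

\begin{lem}\label{top}
Let $\Omega$ be a bounded Jordan domain whose boundary is piecewise smooth, consists of regular points and contains no zero of $F'$. Suppose that $F(c)\in A$ for every zero $c\in\Omega$ of $F'$. Then every sweep $b$ along the positively oriented boundary satisfies
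\[
\sum_{\zeta\in\Omega,\ \phi(\zeta)=0}(\mu(\zeta)-1)\le
\frac{\Delta b-\Delta\arg F'}{2\pi}+\#\{a\in A\cap\Omega:\phi(a)\ne0\}+1 .
\]
\end{lem}

\emph{Proof.} For regular $z$, let $\pi_z\colon\D\to\C\setminus(A\cup\{z\})$ be the universal covering with $\pi_z(0)=F(z)$ and $\pi_z'(0)>0$. It depends continuously on $z$; see \cite{He}.

Follow the ray from $F(z)$ in the direction $\theta\in\R$ to its first obstacle, or to $\infty$ if there is none. Since the ray runs into a puncture, its lift starting at $0$ ends at a point of $\partial\D$. Continue the argument along the lift from the initial value $\theta$, and call the limit $E(z,\theta)$. Lifts of different rays meet only at $0$. Hence $E(z,\theta)$ is non-decreasing in $\theta$, and $E(z,\theta+2\pi)=E(z,\theta)+2\pi$.

We now use Nielsen's action on the circle at infinity; compare \cite{SW}. Given a path $z(s)$, $0\le s\le1$, of regular points, choose an isotopy $H_s$ of $\C$ through uniformly quasiconformal diffeomorphisms, with
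\[
H_0={\rm id},\qquad H_s|_A={\rm id},\qquad H_s(z(0))=z(s),\qquad H_s(w(0))=w(s).
\]
Its lifts fixing $0$ extend to homeomorphisms of $\overline\D$ which depend continuously on $s$. Their boundary values lift to a continuous family of increasing homeomorphisms $P_s$ of $\R$, with $P_0={\rm id}$ and $P_s(x+2\pi)=P_s(x)+2\pi$.

These boundary values are determined by the induced isomorphism of covering groups. Therefore $P_s$ does not depend on the choice of $H_s$, and $P_1$ depends only on the homotopy class of the path among paths of regular points. Concatenation of paths corresponds to composition.

Suppose that $\theta(s)$ is continuous and that the rays in the directions $\theta(s)$ all end at the same obstacle, or all go to $\infty$. Then we can choose $H_s$ to carry these rays to one another. The lifted rays vary continuously, and so
\begin{equation}\label{flat}
E(z(s),\theta(s))=P_s\big(E(z(0),\theta(0))\big).
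\end{equation}

Apply this construction to $\partial\Omega$, and put $e(s)=P_s^{-1}(E(z(s),b(s)))$. We claim that $e$ is non-decreasing. It cannot decrease at a jump of $b$, since $E$ is monotone. If the ray at $s_0$ contains no obstacle, then $e$ is constant near $s_0$ by \eqref{flat}. If its first obstacle is $p$, apply \eqref{flat} near $s_0$ with $\theta=\arg(p-w)$. Together with \eqref{adm} this gives $(s-s_0)(e(s)-e(s_0))\ge0$ near $s_0$. The claim follows. For $x_0=E(z(0),b(0))$ we obtain
\begin{equation}\label{upper}
P_1(x_0)\le E(z(0),b(1))\le x_0+2\pi\lceil\Delta b/2\pi\rceil .
\end{equation}

Next let $z$ go once round a small circle about an irregular point $\zeta\in\Omega$. We find rays to which \eqref{flat} applies and whose direction increases by $2\pi k_\zeta$, where $k_\zeta$ is an integer. Write $\nu$ for the order of $F'$ at $\zeta$, negative at a pole.
\begin{enumerate}
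\item If $F(\zeta)=\infty$, take the ray pointing away from the origin. Then $k_\zeta-1=\nu$.
\item If $F(\zeta)=\zeta$, and either $\zeta\notin A$ or $F'(\zeta)\in[1,\infty)$, take the segment $[w,z]$. It avoids $A$, since $w-\zeta\sim F'(\zeta)(z-\zeta)$. Here $\nu=0$ and $k_\zeta=\mu(\zeta)$.
\item If $a=F(\zeta)\in A$ and case 2 does not apply, take $[w,a]$. It avoids $z$, since either $a\ne\zeta$ or $(w-a)/(z-a)\to F'(\zeta)\notin[1,\infty)$. Here $k_\zeta-1=\nu$, and $\zeta$ is not a multiple zero of $\phi$.
\item In the remaining case $\zeta\in A$, $\phi(\zeta)\ne0$ and $\nu=0$. Take a fixed direction avoiding all obstacles. Then $k_\zeta=0$.
\end{enumerate}
All zeros and poles of $F'$ and all zeros of $\phi$ in $\Omega$ are irregular. The argument principle therefore gives
\begin{equation}\label{ksum}
\sum_\zeta(k_\zeta-1)\ge\frac{\Delta\arg F'}{2\pi}+\sum_{\phi(\zeta)=0}(\mu(\zeta)-1)-\#\{a\in A\cap\Omega:\phi(a)\ne0\}.
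\end{equation}

The curve $\partial\Omega$ is homotopic to a product of positively oriented loops, one about each irregular point $\zeta\in\Omega$. By \eqref{flat}, the homeomorphism $P$ belonging to such a loop satisfies $P(y)=y+2\pi k_\zeta$ for some $y$. Since $P$ is increasing and commutes with translation by $2\pi$, we have $P(x)>x+2\pi(k_\zeta-1)$ for every $x$. Hence
\[
P_1(x_0)\ge x_0+2\pi\sum_\zeta(k_\zeta-1).
\]
Comparison with \eqref{upper} and \eqref{ksum} proves the lemma. \qed

\section{A result from Nevanlinna theory}

Put
\[
\psi(z)=\frac{\phi(z)}z,\qquad h(z)=1+\frac{zF''(z)}{F'(z)} .
\]
Since $F$ is transcendental, none of $\psi,F',h$ is constant. On the circle $|z|=t$ we write $z=te^{is}$. Let $Q_0$ be an absolute constant, large enough for the estimates in \S\ref{circ}.

\begin{lem}\label{maj}
There is a constant $C$, depending only on $\phi$, with the following property. For $r\ge C$ and $0<\kappa\le1$ there is a measurable function $Q\colon[1,r]\to[Q_0,\infty]$ such that
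\begin{equation}\label{Qint}
\int_1^rQ(t)\frac{dt}t\le C\kappa^{-2}T(re^{4\kappa},\phi),
\end{equation}
and such that, whenever $Q=Q(t)$ is finite:
\begin{itemize}
\item[(i)] $|z\phi'/\phi|$, $|z\psi'/\psi|$ and $|h|$ are at most $Q^2$ on $|z|=t$, and $\int_0^{2\pi}|h|\,ds\le Q$;
\item[(ii)] $\displaystyle L_u(t):=\int_{|z|=t}\frac{|d\log u|}{1+|\log|u||}\le Q^{1/2}$ for $u=\psi,F',h$;
\item[(iii)] $\big|t-|F(c)|\big|\ge tQ^{-2}$ for every zero $c$ of $F'$ with $|c|\le r$.
\end{itemize}
\end{lem}

\emph{Proof.} Constants in this proof depend only on $\phi$. Put $r_j=re^{j\kappa}$ and $M=\kappa^{-2}T(r_4,\phi)$. Two applications of the lemma on the logarithmic derivative, in the form \cite[Lemma~2.3]{H2}, give
\[
T(r_2,u)=O\big(T(r_4,\phi)+\log(1/\kappa)\big)=O(\kappa M)\qquad(u=\psi,F',h).
\]
Let $n(t,a,u)$ count the $a$-points of $u$. The spherical proximity function of $u$ on the unit circle is bounded uniformly in $a$. So the first main theorem gives, uniformly for $a\in\C\cup\{\infty\}$,
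\begin{equation}\label{counts}
\int_1^{r_2}n(t,a,u)\frac{dt}t=O(\kappa M),\qquad n(r_1,a,u)=O(M).
\end{equation}
By the Cauchy--Schwarz inequality and a change of variables,
\[
\int_1^rL_u(t)^2\frac{dt}t\le2\pi\iint_\C\frac{n(r,a,u)}{|a|^2(1+|\log|a||)^2}\,d\Re a\,d\Im a=O(M).
\]

Put $q(t,\zeta)=(t/|t-|\zeta||)^{1/2}$. Let $q_1(t)$ be the sum of $q(t,\zeta)$ over the zeros and poles of $\psi$ and $F'$ in $|\zeta|\le r_1$, counted with multiplicity. Let $q_2(t)$ be the sum of $q(t,F(c))$ over the zeros $c$ of $F'$ with $|c|\le r$ and $t/2\le|F(c)|\le2t$. Finally put $q_3(t)=\kappa Mr_1t(r_1-t)^{-2}$. We have
\[
\int_1^rq(t,\zeta)\frac{dt}t=O\Big(1+\log^+\frac r{\max(1,|\zeta|)}\Big),
\]
and each term of $q_2$ has integral $O(1)$. With \eqref{counts} and direct integration of $q_3$, this gives $\int_1^rq_j\,dt/t=O(M)$ for $j=1,2,3$.

For $u=\psi,F'$ and $|z|=t\le r$, the differentiated Poisson--Jensen formula in $|z|<r_1$ gives
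\[
\Big|\frac{zu'}u\Big|\le O(q_3(t))+\sum_\zeta\frac{2t}{|z-\zeta|},
\]
where the sum is over the zeros and poles of $u$ in that disc. Moreover,
\[
\frac t{|z-\zeta|}\le q(t,\zeta)^2,\qquad\int_0^{2\pi}\frac{t\,ds}{|z-\zeta|}=O(q(t,\zeta)).
\]
Thus a sufficiently large constant multiple of $1+q_1+q_2+q_3+\sum_uL_u^2$ has all the properties required of $Q$. \qed

We now choose $\kappa$. Let
\[
\mathcal A(t)=\frac1\pi\iint_{|z|<t}\frac{|\psi'|^2}{(1+|\psi|^2)^2}\,dx\,dy,\qquad
\tau(r)=\frac1{\log r}\int_1^r\mathcal A(t)\frac{dt}t .
\]
Then $\tau$ increases to $\infty$, and
\begin{equation}\label{AS}
\tau(r)\log r=T(r,\phi)+O(\log r).
\end{equation}
Take $\kappa=\tau(r)^{-1/48}$. Apply Borel's lemma \cite[Lemma~2.4]{H2} to $\tau^{1/48}/4$ as a function of $\log r$. It gives $\tau(re^{4\kappa})=O(\tau(r))$ outside a set of finite logarithmic measure. For the remaining $r$, \eqref{Qint} and H\"older's inequality yield
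\begin{equation}\label{err}
\int_1^rQ(t)^{4/5}\frac{dt}t=O\big((\kappa^{-2}\tau)^{4/5}\log r\big)=O(\tau^{5/6}\log r)=S^*(r,\phi).
\end{equation}

We shall also need the following consequence of Green's formula, valid when $\psi$ has no zeros or poles on $|z|=t$:
\begin{equation}\label{green}
\mathcal A(t)=n(t,1/\psi)-\frac1{2\pi}\int_{|z|=t}\frac{d\arg\psi}{1+|\psi|^2}.
\end{equation}

\section{Proof of Theorem \ref{T4}}\label{circ}

Let $\Sigma$ be the countable set consisting of $0$, the fixed points of $F$ and the values of $F$ at the zeros of $F'$. Call $t\in(1,r)$ \emph{good} if $Q(t)<\infty$ and the circle $|z|=t$ contains no zero or pole of $h$, and no point $z$ with $z\in\Sigma$ or $F(z)\in\Sigma\cup\{\infty\}$. Almost every $t$ is good. Fix a good $t$, write $Q=Q(t)$, and put
\[
A_0=\{0\}\cup\{F(c):F'(c)=0,\ |c|<t\}.
\]

\begin{lem}\label{arc}
Let $\Gamma$ be the circle $|z|=t$ or its upper half, oriented counterclockwise. There are a finite set $A_1$ and a function $b$ with the following properties.

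The set $A_1$ meets neither the circle nor its image under $F$, and only $O(Q^{4/5})$ of its points have modulus at most $2t$. If $A_2$ is any finite subset of $\R$ which meets neither the circle nor its image, then $b$ is a sweep along $\Gamma$ for $A=A_0\cup A_1\cup A_2$. Finally,
\begin{equation}\label{arcineq}
\Delta b\le\Delta_\Gamma\arg F'+\int_\Gamma\frac{d\arg\psi}{1+|\psi|^2}+O(Q^{4/5}).
\end{equation}
The implied constants are absolute.
\end{lem}

\emph{Proof.} With $w(s)=F(te^{is})$ we have $w'=izF'$ and $w''=ihw'$. Put
\[
\alpha=\arg w'=s+\tfrac\pi2+\arg F',\qquad\beta=\arg\phi=s+\arg\psi .
\]
Then $\alpha'=\Re h$ and $(\log|w'|)'=-\Im h$.

Let $\delta=Q^{-1/5}$. By Lemma~\ref{maj} we can cut $\Gamma$ into $O(Q^{4/5})$ closed arcs $I$ such that
\[
|I|\le\delta,\qquad\int_I|h|\,ds\le\frac1\delta,\qquad
\int_I\frac{|d\log u|}{1+|\log|u||}\le Q^{-1/4}\quad(u=\psi,F',h).
\]
Here $|I|$ is the angular length. The last condition shows that $1+|\log|u||$ changes by at most a factor $2$ on $I$. Since $Q\ge Q_0$, it follows that
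\begin{equation}\label{var}
Q^{-10}\le|u|\le Q^{10}\text{ somewhere on }I\quad\Longrightarrow\quad\int_I|d\log u|\le\delta .
\end{equation}

We shall make $O(Q^{4/5})$ further cuts and construct, on each resulting arc $I$, a sweep with
\begin{equation}\label{goal}
\Delta b\le\Delta\alpha+\int_I\frac{d\arg\psi}{1+|\psi|^2}+O(1).
\end{equation}
Joining these sweeps gives \eqref{arcineq}. The points put into $A_1$ will be subject only to open conditions, so they can be moved off the circle and its image.

We first record a construction with fixed directions.

\medskip\noindent
$(*)$ \emph{Suppose that on some arc the range of $\beta$ has length less than $1$. Suppose also that either the range of $\alpha$ has length less than $1$, or $\alpha'>0$. Then the arc has a sweep with $\Delta b\le\Delta\alpha+\pi$.}

\medskip\noindent
Choose $b_0$ so that $b_0+\pi\Z$ avoids the range of $\beta$, and in the first case also the range of $\alpha$. Let $b$ be the step function with values in $b_0+\pi\Z$ and $b\le\alpha\le b+\pi$. It is non-decreasing, and rule (c) applies. This proves $(*)$.

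\medskip
\emph{Case 1: $|\psi|>Q^5$ on $I$.} Then $|w|>3t$, and the integral in \eqref{goal} is $O(1)$ by Lemma~\ref{maj}(i). Divide $I$ into intervals of a very small length $\ell$, with midpoints $s_j$. Put the points
\[
a_j=w(s_j)-i\ell^{3/2}w'(s_j)
\]
into $A_1$. On the $j$-th interval,
\[
\frac{a_j-w(s)}{w'(s)}=s_j-s-i\ell^{3/2}+O(\ell^2),
\]
with a constant that may depend on $I$ but not on $\ell$. For small $\ell$ the segments $[w,a_j]$ lie outside the closed disc of radius $2t$, and rule (a) applies.

Choose the branches so that $-\pi<b-\alpha<0$. This difference is close to $0$ at the start of each interval and close to $-\pi$ at its end. So all jumps are positive, and we have a sweep on the whole of $I$ with $\Delta b\le\Delta\alpha+\pi$.

\medskip
\emph{Case 2: $Q^{-5}\le|\psi|\le Q^5$ somewhere on $I$.} By \eqref{var}, the variation of $\beta$ is at most $2\delta$ and the integral in \eqref{goal} is $O(1)$. Also $\frac12Q^{-5}\le|\psi|\le2Q^5$ on $I$. Hence $|\phi'|=|\psi|\,|z\phi'/\phi|\le2Q^7$ and $|F'|\le Q^{10}$.

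If $|F'|\ge Q^{-10}$ somewhere on $I$, or if $|h|\le2$ throughout $I$, then $\alpha$ varies by at most $2\delta$, and $(*)$ applies. We may therefore assume that $|F'|<Q^{-10}$ on $I$ and that $h$ takes a value $h_0$ with $|h_0|>2$. By \eqref{var},
\[
\int_I|d\log h|\le\delta,\qquad|h-h_0|\le2\delta|h_0|,\qquad|h_0|\,|I|\le2/\delta .
\]

Let $K>2$ be a large absolute constant. If $|\Re h_0|\le K\delta|h_0|$, then $\alpha$ has variation $O(1)$, and $(*)$ applies after $O(1)$ further cuts. If $\Re h_0>K\delta|h_0|$, then $\alpha'>0$, and $(*)$ applies again.

Suppose finally that $\Re h_0<-K\delta|h_0|$. Then $w$ describes approximately a clockwise logarithmic spiral, and we locate its centre. Put $v=w-w'/(ih)$, so that
\[
v'=\frac{w'}{ih}\,\frac{d\log h}{ds}.
\]
On $I$, the function $\log|w'|$ differs from a linear function of $s$ by at most $2\delta|h_0||I|\le4$. Let $s_1$ be an endpoint of $I$ at which this linear function is smallest. Then $|w'|=O(|w'(s)|)$ between $s_1$ and any $s\in I$. With $a=v(s_1)$ we obtain $v(s)-a=O(\delta|w'(s)|/|h_0|)$, and thus
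\[
\frac{w'}{w-a}=ih_0\,(1+O(\delta))\quad\text{on }I.
\]
The implied constant does not depend on $K$, so the imaginary part is negative when $K$ is large. Moreover $|w-a|\le|w'|<tQ^{-10}<|z-w|$, so that $z\notin[w,a]$.

Put $a$ into $A_1$ and use rule (a). Since $b-\alpha$ stays in an interval of length $\pi$, we obtain \eqref{goal}. This case adds at most one point to $A_1$ for each arc $I$.

\medskip
\emph{Case 3: $|\psi|<Q^{-5}$ on $I$.} Now $|F'-1|\le Q^{-3}$, so the range of $\alpha$ has length at most $2\delta$.

Let $W$ be the set of points of $\Gamma$ at distance at most $tQ^{-5}$ from $\R$ or from one of the points added in Case~2. It is a union of $O(Q^{4/5})$ arcs of total angular length $O(Q^{-4})$. We cut at their endpoints. By Lemma~\ref{maj}(i), the variations of $\beta$ and $\arg\psi$ over $W$ are $O(Q^{-2})$. So $(*)$ gives \eqref{goal} on the subarcs contained in $W$.

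On the other subarcs the segment $[w,z]$ has length less than $tQ^{-5}$. It avoids $A_0$ by Lemma~\ref{maj}(iii), and it avoids $A_1\cup\R$ by construction. Rule (d) and Lemma~\ref{maj}(i) give
\[
\Delta b=\Delta\beta=\int\frac{d\arg\psi}{1+|\psi|^2}+O(1).
\]
Thus \eqref{goal} holds here too. \qed

\emph{Proof of Theorem~\ref{T4}.} Apply Lemma~\ref{top} to the disc $|z|<t$, with $A=A_0\cup A_1$ and the sweep of Lemma~\ref{arc}. A point $a\in A_0\setminus\{0\}$ with $\phi(a)\ne0$ is the image of a point of $Z$ in the disc. Hence
\[
n(t,1/\phi)-\overline n(t,1/\phi)\le\frac1{2\pi}\int_{|z|=t}\frac{d\arg\psi}{1+|\psi|^2}+n(t,Z)+O(Q^{4/5}).
\]
Since $n(t,1/\psi)\le n(t,1/\phi)$, formula \eqref{green} gives
\[
\mathcal A(t)\le\overline n(t,1/\phi)+n(t,Z)+O(Q(t)^{4/5})
\]
for almost all $t\in(1,r)$. Divide by $t$, integrate, and use \eqref{AS} and \eqref{err}. \qed

\section{Proof of Theorem \ref{T3}}\label{real}

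Now let $\phi$ be real, and let $t$ be good. We shall apply Lemma~\ref{top} to
\[
\Omega_\varepsilon=\{z:|z|<t,\ \Im z>\varepsilon\}.
\]
Real points of $A$ lie outside this domain, so any number of them may be used. Let $\Lambda_\varepsilon$ be the horizontal side of $\Omega_\varepsilon$, oriented from left to right.

\begin{lem}\label{seg}
There is a finite set $A_2\subset\R$, meeting neither the circle $|z|=t$ nor its image, with the following property. If $A\supset A_2$ is finite and $\varepsilon>0$ is sufficiently small, then $\Lambda_\varepsilon$ consists of regular points and has a sweep with
\[
\Delta b\le\Delta\arg F'-\pi\sum_{\zeta\in(-t,t),\ \phi(\zeta)=0}(\mu(\zeta)-\omega(\zeta))+1 .
\]
\end{lem}

\emph{Proof.} Call a point of $(-t,t)$ special if it is a zero or pole of $F'$ or a zero of $\phi$. Surround the special points by short disjoint closed intervals in $(-t,t)$. Then divide the rest of $[-t,t]$ into much shorter closed intervals. In each interval $J$ mark an interior point $x_J$, taking the special point if there is one. Let $A_2$ consist of the finite values $F(x_J)$.

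The image of the circle meets $\R$ in a finite set, since otherwise $F$ would be real on the circle and hence rational. So the non-special marked points can be chosen such that their images avoid the circle and its image. For special points this is automatic, because $t$ is good. Since irregular points are isolated, $\Lambda_\varepsilon$ is regular for small $\varepsilon$.

We define $b$ for $z=x+i\varepsilon$, $x\in J$, noting that now $w'=F'(z)$. Put $\sigma=b-\arg F'$. All limits below are taken as $\varepsilon\to0$.

\medskip
\emph{Type 1: $x_J$ is a pole of $F$ of order $k$.} Then $F'/F+k/(z-x_J)$ is holomorphic near $x_J$ and real on $\R$. If $J$ is short, then $|F|>2t$ and
\[
\Im(F'/F)=k\varepsilon|z-x_J|^{-2}+O(\varepsilon)>0 .
\]
We use rule (b). Modulo $2\pi$ we have $\sigma=\arg(F/F')\in(-\pi,0)$. This tends to $0$ at the left end of $J$ and to $-\pi$ at the right end.

\medskip
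\emph{Type 2: $F(x_J)=x_J$ and $F'(x_J)\ge1$.} If $J$ is short, then $F'>0$ on $J$. Hence $[w,z]$ lies above the real axis and within $O(\varepsilon)$ of it, and avoids $A$ for small $\varepsilon$. We use rule (d). The increment of $\sigma$ tends to $-\pi\mu(x_J)$. At each end of $J$ its limit modulo $2\pi$ is $0$ or $\pi$, according as $\phi$ is positive or negative there.

\medskip
\emph{Type 3: all other intervals.} Let $F$ take the value $a=F(x_J)$ with multiplicity $k$ at $x_J$. As in Type~1, if $J$ is short then
\[
\Im\frac{F'}{F-a}=-k\varepsilon|z-x_J|^{-2}+O(\varepsilon)<0 .
\]
Also $z\notin[w,a]$. This is clear if $a\ne x_J$, and otherwise $(w-a)/(z-a)$ is close to $F'(x_J)<1$. For the non-special intervals the required shortness is uniform, by compactness. We use rule (a). Modulo $2\pi$ we have $\sigma=\arg((a-F)/F')\in(-\pi,0)$, again with limits $0$ and $-\pi$ at the left and right ends.

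\medskip
Join these functions with jumps in $[0,2\pi)$. Between two intervals of Types 1 or 3 the jump tends to $\pi$. Assign to each interval of these types the amount $\pi/2$ from each adjacent jump. Its total contribution to $\Delta\sigma$ is then at most $o(1)$.

An interval of Type 2 has two neighbours of Type 3. The jump $j_1$ at its left end is $\pi+o(1)$ if $\phi>0$ there, and is less than $2\pi$ in any case. The jump $j_2$ at its right end is $\pi+o(1)$ if $\phi<0$ there, and is less than $2\pi$ in any case. A simple zero of Type 2 has $\phi'<0$. Checking the four sign patterns of $\phi$ therefore gives
\[
j_1+j_2-\pi\le\pi\omega(x_J)+o(1).
\]
So such an interval, together with the unassigned parts of its two jumps, contributes at most $-\pi(\mu(x_J)-\omega(x_J))+o(1)$. The real zeros of $\phi$ which are not of Type 2 are simple and have $\mu=\omega$. Summation proves the lemma. \qed

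\emph{Proof of Theorem~\ref{T3}.} Take $A_1$ from Lemma~\ref{arc} for the upper semicircle, and $A_2$ from Lemma~\ref{seg}. Put $A=A_0\cup A_1\cup A_2$. For small $\varepsilon$, join the sweep on $\Lambda_\varepsilon$ to the part of the sweep on the semicircle lying in $\Im z\ge\varepsilon$.

The set $A_0$ is symmetric with respect to $\R$. Each of its non-real points $a$ with $\phi(a)\ne0$ is the image of a point of $Z_{NR}$ in $|z|<t$. Consequently
\[
\#\{a\in A\cap\Omega_\varepsilon:\phi(a)\ne0\}\le\tfrac12n(t,Z_{NR})+O(Q^{4/5}).
\]
Apply Lemma~\ref{top} to $\Omega_\varepsilon$, let $\varepsilon\to0$, and multiply by $2$. By symmetry, and because $\omega=1$ at non-real zeros,
\[
\sum_{|\zeta|<t,\ \phi(\zeta)=0}(\mu(\zeta)-\omega(\zeta))\le\frac1{2\pi}\int_{|z|=t}\frac{d\arg\psi}{1+|\psi|^2}+n(t,Z_{NR})+O(Q^{4/5}).
\]
With \eqref{green} this gives
\[
\mathcal A(t)\le\sum_{|\zeta|<t,\ \phi(\zeta)=0}\omega(\zeta)+n(t,Z_{NR})+O(Q(t)^{4/5}).
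\]
The theorem follows on integrating with respect to $dt/t$ and using \eqref{AS} and \eqref{err}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\emph{Proof of Theorem~\ref{T1}.} Put $\phi=f^{1-m}/(m-1)$. Then
\[
\phi'-1=-\frac{f'+f^m}{f^m},\qquad T(r,\phi)=(m-1)T(r,f)+O(1),
\]
and $Z_{NR}=X$. The zeros of $\phi$ are the poles of $f$. They have even multiplicity if $m$ is odd. Thus
\[
N_\omega(r,1/\phi)\le\oN_{NR}(r,f)+\gamma\oN_R(r,f)\le\gamma T(r,f),
\]
and Theorem~\ref{T3} gives all the assertions. \qed

\emph{Proof of Theorem~\ref{T2}.} Put $\phi=g^{n+1}/((n+1)c)$, so that $Z$ is the set of solutions of $g^ng'=c$. If $n$ is odd, then all weights are at most $2$, and $N_\omega(r,1/\phi)\le2T(r,g)+O(1)$.

In general, between two real zeros of weight $3$ the function $\phi$ changes sign from positive to negative. It does so at a zero of weight $1$ or at a pole. Hence
\[
N_\omega(r,1/\phi)\le2\oN(r,1/g)+\oN_R(r,g)+O(\log r).
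\]
Since $T(r,\phi)=(n+1)T(r,g)+O(1)$, the result follows from Theorem~\ref{T3}. \qed

\section{Examples}\label{ex}

\noindent
1. We extend an example given for $m=4$ in \cite[\S6]{BEL2}. Let $m\ge3$, $\lambda>0$ and $f=m+x$, where $x=-\tan\lambda z$. Then
\[
f'+f^m=(m+x)^m-\lambda(1+x^2).
\]
The function $R(x)=(m+x)^m/(1+x^2)$ vanishes at $-m$ and tends to $+\infty$ as $x\to+\infty$. Its critical points in $(-m,\infty)$ are the two distinct positive roots of $(m-2)x^2-2mx+m$.

Choose $\lambda$ strictly between the two critical values. Then $R(x)=\lambda$ has three solutions in $(-m,\infty)$, and a fourth in $(-\infty,-m)$ if $m$ is even. Real values of $x$ are taken only for real $z$. Each remaining root contributes at most $T(r,f)+O(1)$ to $N(r,X)$. Therefore
\[
N(r,X)\le(m-1-\gamma)T(r,f)+O(1).
\]
So the constants $m-4$ and $m-3$ in Theorem~\ref{T1} are sharp, and the weights $3$ and $2$ in Theorem~\ref{T3} cannot be lowered. Taking $g=1/f$, $n=m-2$ and $c=1$ shows that Theorem~\ref{T2} is sharp for both parities of $n$.

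\medskip\noindent
2. Let $f=\cos z$ and $m\ge2$. The function $f'+f^m=\cos^mz-\sin z$ has $2m$ zeros in each period strip. At least two are real, since it is positive at $0$ and negative at $\pi/2$. As $T(r,f)\sim2r/\pi$, we obtain
\[
N(r,X)\le(m-1+o(1))T(r,f).
\]
Hence the constant $m-1$ is sharp for entire $f$.

\medskip\noindent
3. Let $g=\sin z$ and let $c>0$ be small. Of the $2n+2$ solutions of $g^ng'=c$ in a period strip, at least four are real. Hence the constant $n-1$ in Theorem~\ref{T2} is sharp for entire $g$.

\medskip\noindent
4. The functions $\phi=e^z$ and $\phi=z+e^z$ show that neither coefficient on the right side of Theorem~\ref{T4} can be made smaller than $1$.

\begin{thebibliography}{99}

\bibitem{ABKP} J. Amor\'os, F. Bogomolov, L. Katzarkov and T. Pantev, Symplectic Lefschetz fibrations with arbitrary fundamental groups, \emph{J. Differential Geom.} 54 (2000), 489--545.

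\bibitem{BE} W. Bergweiler and A. Eremenko, On the singularities of the inverse to a meromorphic function of finite order, \emph{Rev. Mat. Iberoamericana} 11 (1995), 355--373.

\bibitem{BEL1} W. Bergweiler, A. Eremenko and J. K. Langley, Real entire functions of infinite order and a conjecture of Wiman, \emph{Geom. Funct. Anal.} 13 (2003), 975--991.

\bibitem{BEL2} W. Bergweiler, A. Eremenko and J. K. Langley, Zeros of differential polynomials in real meromorphic functions, \emph{Proc. Edinburgh Math. Soc.} 48 (2005), 279--293; arXiv:math/0407207, whose numbering we follow.

\bibitem{FW} M. Fang and Y. Wang, A note on the conjectures of Hayman, Mues and Gol'dberg, \emph{Comput. Methods Funct. Theory} 13 (2013), 533--543.

\bibitem{H1} W. K. Hayman, Picard values of meromorphic functions and their derivatives, \emph{Ann. of Math.} 70 (1959), 9--42.

\bibitem{H2} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

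\bibitem{He} D. A. Hejhal, Universal covering maps for variable regions, \emph{Math. Z.} 137 (1974), 7--20.

\bibitem{HW} J. Huang and Y. Wang, A note on Hayman's problem, \emph{Canad. Math. Bull.} (2025); arXiv:2212.01063.

\bibitem{M} J. Milnor, On the existence of a connection with curvature zero, \emph{Comment. Math. Helv.} 32 (1958), 215--223.

\bibitem{SS} T. Sheil-Small, On the zeros of the derivatives of real entire functions and Wiman's conjecture, \emph{Ann. of Math.} 129 (1989), 179--193.

\bibitem{SW} H. Short and B. Wiest, Orderings of mapping class groups after Thurston, \emph{Enseign. Math.} 46 (2000), 279--312.

\bibitem{W} J. W. Wood, Bundles with totally disconnected structure group, \emph{Comment. Math. Helv.} 46 (1971), 257--273.

\bibitem{Y} K. Yamanoi, Zeros of higher derivatives of meromorphic functions in the complex plane, \emph{Proc. London Math. Soc.} 106 (2013), 703--780.

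\end{thebibliography}
\end{document}
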